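\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pmax}{\mathbb{P}_{\max}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Pc}{\mathcal{P}_{\omega_1}}
\newcommand{\On}{\mathrm{Ord}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cf}{\mathop{\rm cf}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\MM}{\mathrm{MM}^{++}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\uB}{\Gamma^\infty}
\newcommand{\CG}{C^{\Game}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

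\title{Ordinal Games, Chang Models\\ and Martin's Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller and Sargsyan asked whether $\MM$ implies that all $\omega_1$-sequences of ordinals lie in a certain homogeneous forcing extension of the Chang model built over the universally Baire sets and the club filters. We show that it does not. Large cardinals refute this global form of Woodin's axiom $(*)$, and its restrictions to the cardinals $\omega_n$, $n\ge 3$, fail together in a model of $\MM$. The proof rests on a strengthening of the Club Determinacy of Kennedy, Magidor and V\"a\"an\"anen: under large cardinals, every game of length $\omega$ on ordinals with payoff in this Chang model is determined. This remains true when the model is closed under the corresponding game quantifier.
\end{abstract}

\section{Introduction}

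Forcing axioms and determinacy axioms have different origins, but they are closely linked. By a theorem of Asper\'o and Schindler \cite{AS}, $\MM$ implies Woodin's axiom $(*)$, according to which all subsets of $\omega_1$ belong to a $\Pmax$ extension of $L(\R)$. Under $\MM$, the theory of $H(\omega_2)$ can therefore be read off from a model of determinacy. Viale \cite{Vi} proved a generic absoluteness theorem for the much larger model $L(\On^{\omega_1})$, conditional on the axiom $\mathrm{MM}^{+++}$. Is there a model of determinacy behind this theorem too?

M\"uller and Sargsyan \cite[Section 1.3]{MuSa} proposed the candidate
$$M^\infty=L(\On^\omega,\uB,\R)[\la\mu_\alpha:\alpha\in\On\ra].$$
Here $\uB$ is the family of universally Baire sets of reals and $\mu_\alpha$ is the club filter on $\Pc(\alpha)$. (Everything below applies also if $\Pc(\alpha^\omega)$ is used.) They formulated the following axioms.
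\begin{description}
\item[$\Ax(\On,\omega_1)$:] $M^\infty\models\mathrm{AD}^+$, and $\On^{\omega_1}\subseteq M^\infty[G]$ for some $M^\infty$-generic $G\subseteq\Pmax*\mathbb{C}$. The forcing $\mathbb{C}$ is the full support iteration, formed in the $\Pmax$ extension of $M^\infty$, which adds a Cohen subset to each cardinal above $\omega_2$.
\item[$\Ax(\omega_n,\omega_1)$, for $3\le n<\omega$:] The same, with $\omega_n^{\omega_1}$ in place of $\On^{\omega_1}$, and with Cohen subsets added only to $\omega_3,\ldots,\omega_n$.
\item[$\Ax(\On,\omega_1)'$:] $\On^{\omega_1}\subseteq M[G]$ for \emph{some} definable inner model $M\supseteq\R$ of determinacy and some $G$ which is generic for a homogeneous countably closed class forcing definable in $M$.
\end{description}
As with $(*)$, we take the generic to be a set or class of $V$, and the sets of sequences to be those of $V$. M\"uller and Sargsyan asked whether $\MM$ implies these axioms. They offered the question as a first test for the program of reducing $\MM$ to determinacy beyond $H(\omega_2)$.

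We answer the question negatively for $\Ax(\On,\omega_1)$ and for every $\Ax(\omega_n,\omega_1)$. Our large cardinal assumption is the following.
\begin{itemize}
\item[(H)] There is a supercompact cardinal, and there is a proper class of measurable Woodin cardinals.
\end{itemize}
We prove that (H) refutes $\Ax(\On,\omega_1)$ outright (Theorem~\ref{global}). Moreover, every model of (H) and $\MM$ has a forcing extension in which both still hold and all the axioms $\Ax(\omega_n,\omega_1)$ fail (Theorem~\ref{local}). We do not decide $\Ax(\On,\omega_1)'$ in general, but we exclude a wide class of witnesses $M$, including $M^\infty$ and its definable inner models. The obstacle is always the same: these models cannot recognize the ordinals of cofinality $\omega_1$.

Our starting point is \emph{Club Determinacy}, which Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} established for the inner model arising from stationary logic. They take the first level with a definable stationary co-stationary set and show that its image under a stationary tower embedding can be computed without knowing the generic. This leads to a contradiction. Once Club Determinacy is known, the construction of the model is absolute to inner models closed under $\omega$-sequences. We use both halves of this idea. In the first half we extract more from the independence of the generic, namely tree representations. The outcome is that \emph{every} game of length $\omega$ on ordinals with payoff in $M^\infty$ is determined in $V$, and not only the games which describe clubs. The same holds for a model $\CG(\uB)\supseteq M^\infty$ which is told the winners of its games (Theorem~\ref{main} and Corollary~\ref{cases}).

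Let us mention the closest earlier work. Harrington and Kechris \cite{HK} proved determinacy theorems for games on ordinals which are coded by reals. No such coding is available here. Woodin \cite{Wo2} showed, from a proper class of Woodin limits of Woodin cardinals, that the Chang model with the club filters satisfies $\mathrm{AD}^+$ and that the filters are ultrafilters in it; see also \cite{MV,St2}. Koschat \cite{Ko} has proved generic absoluteness for the corresponding model over $\uB$ and shown that its sets of reals are universally Baire. We claim no novelty for the consequences of Theorem~\ref{main} which concern only sets of reals or club filters. To handle $\uB$ we use Poveda's recent Tower Sealing theorem \cite{Po}, and this is the only role of the supercompact cardinal in (H). The use of a measurable Woodin cardinal to lift an embedding to a tower extension goes back to Woodin (see \cite{La,KLZ}). Extenders whose length has cofinality $\omega_1$ were used by Mitchell \cite{Mi} to obtain a sharp for the ordinary Chang model.

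\medskip
\noindent{\bf Notation:} We let $\R=\omega^\omega$. The set of countable subsets of $X$ is $\Pc(X)$, and $h[x]$ is the pointwise image of $x$ under $h$. The projection of a tree $T$ is $p[T]$. If $P$ is a transitive model, then $P_\rho$ is $V_\rho$ as computed in $P$.

\section{Basic concepts}

Let $X\ne\emptyset$ and $A\subseteq X^\omega$. In the \emph{game} $(X,A)$ players I and II take turns choosing elements of $X$, and I wins if the resulting sequence is in $A$. We write $\Win(X,A)$ if $(X,A)$ is a game and I has a winning strategy in it. If $S\subseteq\Pc(X)$ and $A$ is the set of sequences whose range is in $S$, then I has a winning strategy just in case $S$ contains a club, and II has one just in case $S$ is nonstationary \cite{Ku}.

A pair of trees $T_0,T_1$ on $X\times\On$ is \emph{$\lambda$-complementing for $A$} if $p[T_0]=A$, $p[T_1]=X^\omega\setminus A$, and the two projections cover $X^\omega$ in every extension by a poset in $V_\lambda$. Disjointness of projections is absolute. We call $A$ \emph{${<}\delta$-universally Baire} if it has such a pair for each $\lambda<\delta$. For limit $\delta$, taking disjoint unions then gives a single $\delta$-complementing pair.

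A \emph{system of measures} on $X$ is a family $\la\nu_t:t\in X^{<\omega}\ra$, where $\nu_t$ is a countably complete ultrafilter on $\xi^{|t|}$ for a fixed ordinal $\xi$, and $\nu_t$ projects to each $\nu_{t\rest n}$. The tower $\la\nu_{x\rest n}:n<\omega\ra$ is \emph{well-founded} if the direct limit of its ultrapowers is. Equivalently, any sets $B_n\in\nu_{x\rest n}$ have a \emph{thread}, that is, a sequence $u$ with $u\rest n\in B_n$ for all $n$. We call $A$ \emph{$\lambda$-homogeneous} if, for some system of $\lambda$-complete measures, $A$ consists of the $x$ whose tower is well-founded. We only consider $\lambda>|X|^{\aleph_0}$, and we use the following facts \cite{MS1,St1,La}.
\begin{itemize}
\item[(F1)] (Martin) If $A\subseteq X^\omega$ is $\lambda$-homogeneous, then $(X,A)$ is determined.
\item[(F2)] (Martin--Steel, Woodin) If $X$ is countable, $\delta$ is a limit of Woodin cardinals and $A$ is ${<}\delta$-universally Baire, then $A$ is $\lambda$-homogeneous for all $\lambda<\delta$.
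\item[(F3)] (Martin--Solovay) If $X$ is countable, then for each $\lambda$-complete system there are two trees which project, in every extension by a poset of size ${<}\lambda$, to the set of $x$ with well-founded tower and to its complement.
\end{itemize}
Thus, given a proper class of Woodin cardinals, $\uB$ consists of the sets of reals that are $\lambda$-homogeneous for all $\lambda$. After forcing of size ${<}\lambda$, we identify the $\lambda$-complete measures with those of the ground model, by the L\'evy--Solovay theorem.

Let $\delta$ be a Woodin cardinal. We write $\Q_{<\delta}$ for the countable stationary tower \cite{La}. A generic $G$ yields an embedding $j_G:V\to\Ult(V,G)$, and $\Ult(V,G)$ is closed under $\omega$-sequences in $V[G]$. Its elements are $[f]_G=j_G(f)(j_G[Y])$, where $Y\in V_\delta$ and $f$ has domain $\Pc(Y)$. For such $f$ and countable $Z$ we abbreviate $f(Z\cap Y)$ to $f(Z)$. We call $f$ \emph{$X$-valued} if its range is included in $X$.

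Suppose now that $\delta$ is also a limit of Woodin cardinals, and put $\R^*=\R^{V[G]}$. We need two more facts \cite[Sections 2.7 and 3.1]{La}.
\begin{itemize}
\item[(F4)] $\R^*$ is the set of reals of a $\Col(\omega,{<}\delta)$-generic extension of $V$. The symmetric model $V(\R^*)$ is closed under $\omega$-sequences in $V[G]$.
\item[(F5)] If $\gamma<\delta$ is Woodin, then every generic $H\subseteq\Q_{<\gamma}$ equals $G\cap V_\gamma$ for some generic $G\subseteq\Q_{<\delta}$.
\end{itemize}
We allow a predicate for $V$ in the language of $V(\R^*)$. Each element of this model is definable from a real and an element of $V$. By reflection we can fix a parameter-free definition of a surjection
$$\Phi:\R^*\times V\to V(\R^*).$$
Suppose $u\subseteq V$ lies in an extension of $V$ by a poset of size ${<}\delta$. We write $\Vdash^*\varphi(u)$ if $\Col(\omega,{<}\delta)$ forces over that extension that $V(\R^*)\models\varphi(u)$. By homogeneity and absorption, this does not depend on the small extension chosen, and it is equivalent to the truth of $\varphi(u)$ in any such symmetric model containing $u$.

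Once $V_{\delta+1}\cup\R^*$ has been made countable, the existence of a generic $G\supseteq H$ whose reals are exactly $\R^*$ is a $\Sigma^1_1$ statement. It can therefore be expressed in $V(\R^*)$. By (F4), (F5) and homogeneity we obtain:
\begin{itemize}
\item[(F6)] In (F5) we may prescribe $\R^{V[G]}$ to be the set of reals of any given $\Col(\omega,{<}\delta)$-generic extension of $V[H]$.
\end{itemize}

\section{The inner model $\CG(\Gamma)$}

We enrich the Chang model by telling it who wins its games. The strategies are those of $V$, and they need not belong to the model.

\begin{definition}
For $\Gamma\subseteq\Pw(\R)$, let $C_0$ be the transitive closure of $\{\Gamma\}$, take unions at limit stages, and let
$$C_{\alpha+1}=\mathrm{Def}(C_\alpha,\in,\Win\cap C_\alpha^2)\cup\Pc(C_\alpha).$$
We put $\CG(\Gamma)=\bigcup_\alpha C_\alpha$. A game $(X,A)$ is \emph{in} $C_\alpha$ if $X,A\in C_\alpha$.
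\end{definition}

By the usual arguments, $\CG(\Gamma)$ is an inner model which is closed under $\omega$-sequences and satisfies ZF in the language with $\Win$. The traces of the club filters on this model are definable from $\Win$. Hence $M^\infty$ is a definable inner model of the structure
$$\mathfrak{C}=(\CG(\uB),\in,\Win,\uB).$$

The next lemma is the reason why determinacy matters for us. It is the analogue for games of the use of Club Determinacy in \cite[Section 5.2]{KMV}.

\begin{lemma}\label{abs}
Let $N\subseteq N'$ be transitive models of ZFC with the same ordinals, with $N$ closed under $\omega$-sequences in $N'$, and let $\Gamma\in N$. Suppose $N$ satisfies that all games in $C_\beta$, for $\beta<\alpha$, are determined. Then $C_\beta^N=C_\beta^{N'}$ for all $\beta\le\alpha$. For $\beta<\alpha$, the games in $C_\beta$ are determined in $N'$, with the same winners as in $N$.
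\end{lemma}

\begin{proof}
A game of $N$ has the same runs in both models, so a winning strategy in $N$ is still winning in $N'$. Thus the models agree about $\Win$ on games which are determined in $N$. They also agree about $\Pc(x)$ for $x\in N$. Now use induction on $\beta$.
\end{proof}

\section{Determinacy of ordinal games}

The proof of determinacy runs as follows. Suppose all games below a given level are determined, and let $(X,A)$ be a game on that level. We apply the tower embedding at a measurable Woodin cardinal, and show that the image of the level can be computed in $V(\R^*)$, without reference to the generic. It follows that, in a taller tower, the membership of a sequence in the image of $A$ does not depend on the upper part of the generic. We call such a payoff set \emph{invariant}. Next we let a run of the game guide the construction of a countable elementary submodel with its own generic. By invariance, the winner of the run can be read off from the submodel. This gives trees for $A$ and its complement, and from the trees we get a system of measures.

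\medskip
\noindent\emph{Convention:} Given $\delta$, we let $\theta$ be an ordinal of cofinality greater than $\delta$ such that $V_\theta$ contains the objects under discussion and is $\Sigma_n$-elementary in $V$, for an $n$ large enough for the argument at hand. A \emph{hull} is a countable $Z\prec V_\theta$. A bar indicates the image under the transitive collapse of a hull. For subsets of the hull and sequences from it, the image is taken pointwise.

\subsection{Countable submodels}

Let $Z$ be a hull and let $\gamma\in Z$, $\gamma\le\delta$, be Woodin. Put
$$G^\gamma_Z=\{b\in Z\cap\Q_{<\gamma}:Z\cap\textstyle\bigcup b\in b\}.$$
This is a filter on $Z\cap\Q_{<\gamma}$. Suppose it meets every predense set which belongs to $Z$. Then its collapse $\bar G$ is generic over the transitive collapse $P$ of $Z$. By \L o\'s's theorem,
\begin{equation}\label{factor}
\pi^+:\Ult(P,\bar G)\to V_\theta,\qquad \pi^+([\bar f]_{\bar G})=f(Z),
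\end{equation}
is elementary, and $\pi^+(j_{\bar G}(\bar a))=a$ for all $a\in Z$.

\begin{lemma}\label{step}
Let $Z$ and $\gamma$ be as above, $\rho\in Z\cap\gamma$ and $x\in X\in Z\cap V_\rho$. Let $D\in Z$ be predense in $\Q_{<\gamma}$. There is a hull $Z'\supseteq Z$ such that $Z'\cap V_\rho=Z\cap V_\rho$, $G^\gamma_{Z'}\cap D\neq\emptyset$, and $x=f(Z')$ for some $X$-valued $f\in Z'\cap V_\gamma$.
\end{lemma}

\begin{proof}
Choose in $Z$ a measurable cardinal $\eta\in(\rho,\gamma)$, a normal measure $U$ on $\eta$, and a partition $\la S_y:y\in X\ra$ of $\{\alpha<\eta:\cf(\alpha)=\omega\}$ into stationary sets. Let $f\in Z$ be an $X$-valued function on $\Pc(\eta)$ with $f(u)=y$ whenever $\sup u\in S_y$. The set $\bigcap(U\cap Z)$ is unbounded in $\eta$. Hence it contains an increasing sequence $\la\alpha_n:n<\omega\ra$ whose supremum is in $S_x$. Let
$$Z_1=\{g(\alpha_0,\ldots,\alpha_n):n<\omega,\ g\in Z,\ \mathrm{dom}(g)=[\eta]^{n+1}\}.$$
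This is a hull which includes $Z$. If $g\in Z$ takes values in $V_\rho$, then by Rowbottom's theorem it is constant on the tuples from some set in $U\cap Z$. So $Z_1\cap V_\rho=Z\cap V_\rho$. If $g\in Z$ takes values in $\eta$, then every $\alpha_n$ is closed under $g$. So $\sup(Z_1\cap\eta)=\sup_n\alpha_n$, and $f(Z_1)=x$.

Since $\gamma$ is Woodin, $D\cap V_\xi$ is semiproper for some inaccessible $\xi\in Z_1$ between $\eta$ and $\gamma$. This yields a hull $Z'\supseteq Z_1$ with $Z'\cap V_{\eta+1}=Z_1\cap V_{\eta+1}$ and $G^\gamma_{Z'}\cap D\ne\emptyset$. See \cite[Theorem 2.5.9 and Section 2.7]{La}, or the proof of \cite[Lemma 4.8]{KMV}. We still have $f(Z')=x$.
\end{proof}

\begin{lemma}\label{system}
Let $Z,\gamma,\rho,X$ be as in Lemma~\ref{step}. To each $t\in X^{<\omega}$ we can assign a hull $Z_t\supseteq Z$, a set $H_t\subseteq Z_t\cap\Q_{<\gamma}$ and, if $t\ne\emptyset$, an $X$-valued $f_t\in Z_t\cap V_\gamma$, with the following properties. The sets $Z_t$ and $H_t$ increase with $t$. For $x\in X^\omega$, in $V$ or in a generic extension, put $Z_x=\bigcup_nZ_{x\rest n}$ and $H_x=\bigcup_nH_{x\rest n}$. Then:
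\begin{enumerate}
\item $Z_x\cap V_\rho=Z\cap V_\rho$, and $H_x$ is a filter on $Z_x\cap\Q_{<\gamma}$ meeting every predense set in $Z_x$.
\item For $b\in Z_x$, a finite part of $x$ decides whether $b\in H_x$.
\item If $x\in V$, then $H_x=G^\gamma_{Z_x}$ and $f_{x\rest(n+1)}(Z_x)=x(n)$ for all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We also choose ordinals $\rho_t\in Z_t\cap\gamma$ and an enumeration of each $Z_t$ in type $\omega$. Start with $Z_\emptyset=Z$ and $\rho_\emptyset=\rho$. Fix a surjection $n\mapsto(m_n,k_n)$ onto $\omega^2$ with $m_n\le n$. Let $t$ have length $n$, let $t'=t^\frown\la y\ra$, and let $a$ be the $k_n$-th element of $Z_{t\rest m_n}$. Lemma~\ref{step} gives $Z_{t'}\supseteq Z_t$ and $f_{t'}$ with
$$Z_{t'}\cap V_{\rho_t}=Z_t\cap V_{\rho_t}\quad\mbox{and}\quad f_{t'}(Z_{t'})=y,$$
such that $G^\gamma_{Z_{t'}}$ meets $a$ if $a$ is predense. Take $\rho_{t'}>\rho_t$ so large that $V_{\rho_{t'}}$ contains $f_{t'}$, contains a member of $a\cap G^\gamma_{Z_{t'}}$ if $a$ is predense, and contains $a$ if $a\in V_\gamma$. Put $H_t=G^\gamma_{Z_t}\cap V_{\rho_t}$.

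Along any branch, the part of the hull in $V_{\rho_t}$ never changes after stage $t$, and each element of $Z_x\cap V_\gamma$ eventually falls into this part. The three properties follow.
\end{proof}

The next lemma combines two known theorems. Suppose $P$ is the collapse of a hull, $\pi:P\to V_\theta$ is the inverse of the collapse, $\bar\eta$ is Woodin in $P$, and $h$ is $\Col(\omega,\zeta)$-generic over $P$ for some $\zeta<\bar\eta$. Neeman \cite[Section 7]{Ne} associates with any real $y$ a nice iteration tree $\mathcal T$ on $P$ of length $\omega$, with critical points above $\zeta$. For every cofinal well-founded branch $b$, with embedding $i_b:P\to P^b$, the real $y$ lies in a $\Col(\omega,i_b(\bar\eta))$-generic extension of $P^b[h]$. By Martin and Steel \cite{MS2} (see \cite[Section 2]{Ne}), every such tree has a cofinal branch $b$ and an elementary $\sigma:P^b\to V_\theta$ with $\sigma\circ i_b=\pi$.

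\begin{lemma}\label{gen}
Let $\eta<\delta$ be Woodin, $\rho<\eta$, and let $V[g]$ be an extension by a possibly trivial poset in $V_\rho$. Work in $V[g]$. Let $Z\prec V_\theta$ be countable with $\rho,\eta\in Z$, and let $P$ be its collapse. Suppose $H$ is $P$-generic for a poset in $P_{\bar\rho}$ and $s:\omega\to P_{\bar\rho}$. Then there is a countable $Z'\prec V_\theta$, with collapse $P'$, such that $Z\subseteq Z'$, $Z'\cap V_\rho=Z\cap V_\rho$, and $s$ lies in an extension of $P'[H]$ by a poset whose size is at most the collapse of $\eta$.
\end{lemma}

\begin{proof}
Let $h_0$ be $\Col(\omega,P_{\bar\rho})$-generic over $P[H]$. Then $H\times h_0$ amounts to a single generic for $\Col(\omega,\zeta)$, where $\zeta=|P_{\bar\rho}|^P$, and $s$ is computed from $h_0$ and a real $y$. Take Neeman's tree $\mathcal T$ for $y$. If $b$ and $\sigma$ are as above, then the range of $\sigma$ is the required $Z'$.

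It remains to find $b$ and $\sigma$ when $g$ is nontrivial. Take a countable $Z^+\prec V_\theta[g]$ including $Z\cup\{g\}$. Its collapse has the form $Q[\bar g]$, and the inclusion of $Z$ induces an elementary map $P\to Q$. Copy $\mathcal T$ to $Q$ by this map. The critical points of the copy are above the poset for $\bar g$, so the copy lifts to a tree on $Q[\bar g]$. Apply the Martin--Steel theorem to the lifted tree in $V[g]$, and compose the resulting embedding with the copy map along its branch.
\end{proof}

\subsection{Invariant games}

\begin{definition}\label{inv}
Let $\delta$ be a Woodin limit of Woodin cardinals, let $\gamma<\delta$ be Woodin, and let $\emptyset\ne X\in V_\gamma$. A set $A\subseteq X^\omega$ is \emph{$(\gamma,\delta)$-invariant} if there are a formula $\varphi$ and a parameter $v\in V$ with the following property. Suppose $G\subseteq\Q_{<\delta}$ is generic, $H=G\cap V_\gamma$ is generic for $\Q_{<\gamma}$, and $s=\la f_n:n<\omega\ra\in V[G]$ is a sequence of $X$-valued functions from $V_\gamma$. Then
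$$\la[f_n]_G:n<\omega\ra\in j_G(A)\iff V(\R^*)\models\varphi(H,s,v).$$
\end{definition}

\begin{proposition}\label{trees}
Every $(\gamma,\delta)$-invariant set is ${<}\delta$-universally Baire.
\end{proposition}

\begin{proof}
Fix $\lambda$ with $\gamma+1<\lambda<\delta$. Apply Lemma~\ref{system} at $\gamma$ to a hull containing $X,A,\gamma,\lambda,\delta$ and $v$. For $x\in X^\omega$ let $s_x=\la f_{x\rest(n+1)}:n<\omega\ra$, and let $\bar H$ and $\bar s$ be the images of $H_x$ and $s_x$ under the collapse of $Z_x$. A \emph{certificate} for $x$ is a pair $(Z',h)$ such that:
\begin{itemize}
\item $Z'\supseteq Z_x$ is a hull, with collapse $P'$, and $Z'\cap V_{\gamma+1}=Z_x\cap V_{\gamma+1}$. In particular $\bar H$ is generic over $P'$.
\item $h$ is generic over $P'[\bar H]$ for a poset of rank below $\bar\delta$, and $\bar s\in P'[\bar H][h]$.
\end{itemize}
The certificate is \emph{positive} if $P'[\bar H][h]$ satisfies $\Vdash^*\varphi(\bar H,\bar s,\bar v)$, and \emph{negative} otherwise.

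There is a tree $T_0$ which projects, in every generic extension, to the set of $x$ with a positive certificate. A branch supplies an enumeration of $Z'$, indices witnessing its elementarity and the inclusions in the first clause, and the diagram of $Z'$ together with $H_x$ and $s_x$. By Lemma~\ref{system}(2), the correctness of these data is a closed condition. What remains is a $\Sigma^1_1$ condition on the diagram, and the branch supplies a witness for it. Define $T_1$ in the same way for negative certificates.

By Lemma~\ref{gen}, applied to the least Woodin cardinal above $\lambda$, every $x$ in an extension by a poset in $V_\lambda$ has a certificate there. So it suffices to prove the following.

\begin{claim}
In $V$, if $(Z',h)$ is a certificate for $x$, then it is positive if and only if $x\in A$.
\end{claim}

Choose $\rho\in Z'\cap\delta$ above $\gamma+1$ such that the poset for $\bar H*h$ belongs to $P'_{\bar\rho}$. Let $z$ be a real coding the hereditarily countable set $\bar s$. Apply Lemma~\ref{system} to $Z'$, $\delta$, $\rho$ and the set $\R$, and follow the branch with constant value $z$. We get a hull $Z''\supseteq Z'$ such that $Z''\cap V_\rho=Z'\cap V_\rho$, the filter $G^\delta_{Z''}$ meets all predense sets in $Z''$, and $z=f(Z'')$ for some $f\in Z''\cap V_\delta$.

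Let $P''$ be the collapse of $Z''$, and let $\bar G$ be the collapse of $G^\delta_{Z''}$. Since $Z''$ and $Z_x$ agree on $V_{\gamma+1}$, the restriction of $\bar G$ to $P''_{\bar\gamma}$ is $\bar H$, and this restriction is generic over $P''$. The map $\pi^+$ of (\ref{factor}) fixes reals, so $z=[\bar f]_{\bar G}$ and $\bar s\in P''[\bar G]$. Therefore $y=\la[\bar s(n)]_{\bar G}:n<\omega\ra$ belongs to $\Ult(P'',\bar G)$. By Lemma~\ref{system}(3), $\pi^+(y)=x$. Using invariance in $P''$, we conclude that
$$x\in A\iff y\in j_{\bar G}(\bar A)\iff{\Vdash^*}\varphi(\bar H,\bar s,\bar v)\mbox{ holds over }P''.$$

As $Z''\cap V_\rho=Z'\cap V_\rho$, the filter $h$ is generic over $P''[\bar H]$. So the last statement may be evaluated in $P''[\bar H][h]$. The natural map $P'\to P''$ lifts to an elementary embedding of $P'[\bar H][h]$ into $P''[\bar H][h]$ which fixes $\bar H$ and $\bar s$. Hence the statement holds exactly when the certificate is positive.
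\end{proof}

For countable $X$ the next proposition is immediate from (F1) and (F2). We need it for arbitrary $X$.

\begin{proposition}\label{det}
Let $\delta$ be a limit of Woodin cardinals and $\emptyset\ne X\in V_\delta$. If $A\subseteq X^\omega$ is ${<}\delta$-universally Baire, then $(X,A)$ is determined.
\end{proposition}

\begin{proof}
Fix a $\delta$-complementing pair $T_0,T_1$ for $A$. Choose $\rho<\eta<\delta$ with $X,\Col(\omega,X)\in V_\rho$ and $\eta$ Woodin. By (F2) there is a $\Col(\omega,X)$-name $\la\dot\nu_t:t\in X^{<\omega}\ra$ for a system of $(2^\eta)^+$-complete measures of $V$ such that
\begin{equation}\label{wf}
x\in p[T_0]\iff\la\dot\nu_{x\rest n}:n<\omega\ra\mbox{ is well-founded}.
\end{equation}
By (F3) and the absoluteness of disjointness, (\ref{wf}) persists under further forcing of size at most $\eta$.

The set $Y$ of possible values of the names $\dot\nu_t$ has size less than $\eta$. For each ill-founded tower from $Y$, choose measure one sets without a thread. Intersecting, we obtain sets $B_\nu\in\nu$, for $\nu\in Y$, such that a tower from $Y$ is well-founded whenever its sets $B_\nu$ have a thread.

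Now assign to each $t\in X^{<\omega}$ a hull $Z_t$, containing $t$ and all the objects fixed so far, and a condition $p_t\in Z_t\cap\Col(\omega,X)$ which forces a value $\nu_t$ for $\dot\nu_t$. Let the hulls increase and the conditions decrease along branches. By bookkeeping we arrange that, for each $x\in X^\omega$, the conditions $p_{x\rest n}$ generate a filter $g_x$ meeting all dense sets in $Z_x=\bigcup_nZ_{x\rest n}$. Then $\la\nu_t:t\in X^{<\omega}\ra$ is a system of measures in $V$. By (F1), it is enough to show that it represents $A$.

Let $x\in X^\omega$. Lemma~\ref{gen} gives a hull $Z'\supseteq Z_x$, with inverse collapse $\pi:P'\to V_\theta$, such that $\bar x$ lies in a generic extension $P'[\bar g_x][h]$ by a poset of size at most $\bar\eta$. In this model $\bar x$ belongs to $p[\bar T_0]$ or to $p[\bar T_1]$.

Suppose $\bar x\in p[\bar T_0]$. Applying $\pi$ to a branch shows that $x\in A$. By (\ref{wf}), the collapsed sets $B_{\nu_{x\rest n}}$ have a thread. Applying $\pi$ to its entries shows that $\la\nu_{x\rest n}:n<\omega\ra$ is well-founded.

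Suppose $\bar x\in p[\bar T_1]$. Then $x\notin A$. By (\ref{wf}), there are ordinal valued functions $F_n\in P'$ with $F_{n+1}(u)<F_n(u\rest n)$ for $\bar\nu_{x\rest(n+1)}$-almost all $u$. The functions $\pi(F_n)$ show that $\la\nu_{x\rest n}:n<\omega\ra$ is ill-founded.
\end{proof}

\subsection{Determinacy from measurable Woodin cardinals}

Let $\delta$ be a measurable Woodin cardinal, and let $e:V\to K$ be the ultrapower by a normal measure on $\delta$. Since $V_{\delta+1}\in K$, the cardinal $\delta$ is Woodin in $K$ and is a limit of Woodin cardinals. Suppose $G^+\subseteq e(\Q_{<\delta})$ is generic over $K$ and $G=G^+\cap V_\delta$ is generic for $\Q_{<\delta}$ over $K$. Then $G$ is generic over $V$ and $e[G]=G\subseteq G^+$, so $e$ lifts to
\begin{equation}\label{lift}
e:V[G]\to K[G^+].
\end{equation}
Write $\R^{**}$ for the reals of $K[G^+]$. The lift sends $\Phi(z,v)$, computed in $V(\R^*)$, to $\Phi(z,e(v))$, computed in $K(\R^{**})$.

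\begin{lemma}\label{two}
Let $G_0,G_1\subseteq\Q_{<\delta}$ be generic over $V$, with the same set of reals $\R^*$. Let $(X,A)\in V(\R^*)$ be a game, with $|X|\le\delta$ in both $V[G_0]$ and $V[G_1]$. It is impossible that I has a winning strategy in $V[G_0]$ while II has one in $V[G_1]$.
\end{lemma}

\begin{proof}
Suppose this happens, and write $(X,A)=\Phi(z,v)$. For $i<2$ choose a name $\dot z_i\in V_{\delta+1}$ with $\dot z_i^{G_i}=z$, and a condition $b_i\in G_i$ forcing the relevant assumptions about $\Phi(\dot z_i,v)$. The existence of generics $G_i\ni b_i$ which have the same reals and satisfy $\dot z_0^{G_0}=\dot z_1^{G_1}$ is $\Sigma^1_1$ in an enumeration of $V_{\delta+1}$. So we may assume that $G_0,G_1\in K[k]$, where $k$ is generic for $\Col(\omega,V_{\delta+1})$.

Let $\R^{**}$ be the set of reals of a $\Col(\omega,{<}e(\delta))$-generic extension of $K[k]$. By absorption and (F6), each $G_i$ extends to a $K$-generic $G_i^+$ with reals $\R^{**}$. The two lifts $e_0,e_1$ given by (\ref{lift}) agree on $V(\R^*)$. In particular $X'=e_i[X]$ and $A'=e_i(A)$ do not depend on $i$.

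Let $\tau_i\in V[G_i]$ be the two winning strategies. If $c\in V[G_i]$ maps $\delta$ onto $X$, then $X'=e_i(c)[\delta]$, so $X'$ is a countable set in $K[G_i^+]$. It is closed under $e_i(\tau_i)$. By (F4), the restriction of $e_i(\tau_i)$ to positions from $X'$ belongs to $K(\R^{**})$. We can therefore play the two restrictions against each other in $K(\R^{**})$. The resulting run lies in both $K[G_0^+]$ and $K[G_1^+]$, so it is both in $A'$ and not in $A'$.
\end{proof}

Define a relation $\Win^*$ in $V(\R^*)$ as follows: $\Win^*(X,A)$ holds if, after collapsing $V_{\delta+1}\cup\R^*$ to be countable, there is a $V$-generic $G'\subseteq\Q_{<\delta}$ with reals $\R^*$ such that $V[G']$ satisfies $|X|\le\delta$ and $\Win(X,A)$.

\begin{corollary}\label{winner}
Suppose $(X,A)\in V(\R^*)$ is determined in $V[G]$ and $|X|\le\delta$ there. Then $V[G]\models\Win(X,A)$ if and only if $V(\R^*)\models\Win^*(X,A)$.
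\end{corollary}

\begin{proof}
The forward direction follows by $\Sigma^1_1$ absoluteness, as in the first paragraph of the preceding proof. The converse follows from Lemma~\ref{two}.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{main}
Let $\Gamma\subseteq\Pw(\R)$. Suppose there are arbitrarily large measurable Woodin cardinals $\delta$ such that $\Q_{<\delta}$ forces $j_G(\Gamma)\in V(\R^*)$. Then every game in $\CG(\Gamma)$ is determined.
\end{theorem}

\begin{proof}
Assume that all games in $C_\beta$, for $\beta<\alpha$, are determined, and let $(X,A)$ be a game in $C_\alpha$. Choose $\delta$ as in the hypothesis with $C_\alpha\in V_\delta$, and let $G\subseteq\Q_{<\delta}$ be generic.

By elementarity and Lemma~\ref{abs}, $j_G(C_\alpha)$ is level $j_G(\alpha)$ of the hierarchy over $j_G(\Gamma)$ as computed in $V[G]$, and the games on earlier levels are determined in $V[G]$. This level has size at most $\delta$ in $V[G]$, because its elements are represented by functions in $V_\delta$. Now build the hierarchy over $j_G(\Gamma)$ inside $V(\R^*)$, using $\Win^*$ in place of $\Win$. By induction, using (F4) and Corollary~\ref{winner}, the two hierarchies agree up to and including level $j_G(\alpha)$. Hence
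$$j_G(C_\alpha)\subseteq V(\R^*).$$
This holds for every $G$. So for each $C_\alpha$-valued $f\in V_\delta$ we can choose a name $\dot z_f\in V_{\delta+1}$ for a real, and a name $\dot v_f$ for an element of $V$, such that $[f]_G=\Phi(\dot z_f^G,\dot v_f^G)$ is forced. Let $w(f,b)=e(u)$ whenever $b\in\Q_{<\delta}$ forces $\dot v_f=\check u$. Since $K$ is closed under $\delta$-sequences, it contains $w$ and the map $f\mapsto\dot z_f$.

We claim that $A$ is $(\delta,e(\delta))$-invariant in $K$. Let $G^+$ and $G$ be as in (\ref{lift}), and let $f$ be as above. Since $e(f)=f$, in the generic ultrapower of $K$ we have
$$[f]_{G^+}=e([f]_G)=\Phi(\dot z_f^G,w(f,b)),$$
where $b$ is any condition in $G$ deciding $\dot v_f$, and $\Phi$ is computed in $K(\R^{**})$. Thus the map $f\mapsto[f]_{G^+}$ is definable in $K(\R^{**})$ from $G$ and a fixed parameter in $K$, by a formula which does not depend on $G^+$. This applies to all $X$-valued $f\in V_\delta$. It also applies to a constant function with value $A$, which represents $j_{G^+}(A)$. The claim follows.

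By Propositions~\ref{trees} and~\ref{det}, the game $(X,A)$ is determined in $K$. As $V_\delta\subseteq K$, it is determined in $V$.
\end{proof}

To apply this to $\uB$ we use the following theorem. For Tower Sealing in general see \cite{ST}; we only need the instance stated.

\begin{theorem}[Poveda \cite{Po}]\label{poveda}
If there are a supercompact cardinal and a proper class of Woodin cardinals, then Tower Sealing holds. In particular, for every sufficiently large Woodin cardinal $\delta$ and every generic $G\subseteq\Q_{<\delta}$, we have $j_G(\uB)=(\uB)^{V[G]}$.
\end{theorem}

\begin{corollary}\label{cases}
\begin{enumerate}
\item If there is a proper class of measurable Woodin cardinals, then every game in $\CG(\emptyset)$ is determined. In particular, so is every game on an ordinal whose payoff is in the Chang model.
\item If {\rm(H)} holds, then every game in $\CG(\uB)$ is determined.
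\end{enumerate}
\end{corollary}

\begin{proof}
The first part is immediate. For the second, by Theorem~\ref{poveda} it suffices to check that $(\uB)^{V[G]}\in V(\R^*)$. A set is universally Baire in $V[G]$ just in case, for every $\lambda>\delta$, it is represented by a system of $\lambda$-complete measures of $V$. By (F4) all these systems belong to $V(\R^*)$, and the well-foundedness of their towers is absolute.
\end{proof}

\section{Applications of determinacy}

We first show that $\mathfrak C$ cannot define cofinality $\omega_1$. Then we turn to the axioms of M\"uller and Sargsyan. Let
$$E=\{\alpha:\cf(\alpha)=\omega_1\}.$$

\subsection{Ordinals of cofinality $\omega_1$}

\begin{lemma}\label{ultrapower}
Let $\delta$ be a Woodin cardinal and $\xi<\delta$. There are $\lambda\in E\cap(\xi,\delta)$ and a definable elementary embedding $i:V\to N$, with $N$ transitive, such that:
\begin{enumerate}
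\item $N$ is closed under $\omega$-sequences.
\item $\lambda$ is inaccessible in $N$.
\item $i$ fixes every element of $V_\xi$ and every cardinal $\delta^{+k}$, $k<\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a ${<}\delta$-strong cardinal $\kappa\in(\xi,\delta)$ and an inaccessible $\eta\in(\kappa,\delta)$. Let $i_0:V\to N_0$ be an extender ultrapower with critical point $\kappa$, such that $i_0(\kappa)>\eta$ and $V_\eta\subseteq N_0$. For limit $\lambda\in(\kappa,\eta)$ put
$$D_\lambda=\{i_0(f)(a,\eta):\mathrm{dom}(f)=V_\kappa\times\kappa,\ a\in V_\lambda\}.$$
These classes form a continuous chain of elementary substructures of $N_0$, and $V_\lambda\cup\{\eta\}\cup i_0[V]\subseteq D_\lambda$. Also $|D_\lambda\cap\eta|\le2^\kappa\cdot|V_\lambda|<\eta$. Hence $D_\lambda\cap\eta=\lambda$ for club many $\lambda<\eta$. Fix such a $\lambda$ of cofinality $\omega_1$. Let $N$ be the transitive collapse of $D_\lambda$, and let $i$ be $i_0$ followed by the collapse. The collapse sends $\eta$ to $\lambda$, which gives (2).

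Given elements $i_0(f_n)(a_n,\eta)$ of $D_\lambda$, the sequence $a=\la a_n:n<\omega\ra$ is in $V_\lambda$, because $\cf(\lambda)>\omega$. Define $f$ so that $f(\la u_n:n<\omega\ra,\beta)=\la f_n(u_n,\beta):n<\omega\ra$. Then $i_0(f)(a,\eta)$ is the sequence of the given elements. This proves (1).

Clearly $i$ is the identity on $V_\kappa$. For $\beta<\delta$ we have $|i(\beta)|\le|\beta|^\kappa\cdot|V_\lambda|<\delta$, and $i$ is continuous at $\delta$. So $i(\delta)=\delta$. Finally $\delta^{+k}\le i(\delta^{+k})=(\delta^{+k})^N\le\delta^{+k}$.
\end{proof}

\begin{theorem}\label{undef}
Assume {\rm(H)}, and let $\delta$ be a Woodin cardinal.
\begin{enumerate}
\item $E\cap\delta$ is not definable over $\mathfrak C$ from parameters in $V_\delta\cup\{\delta^{+k}:k<\omega\}$. Consequently $E$ is not definable over $\mathfrak C$ from any parameters.
\item For unboundedly many $\lambda\in E\cap\delta$, no function in $\CG(\uB)$ whose domain has rank less than $\lambda$ is cofinal in $\lambda$.
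\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi<\delta$ be such that $\uB\in V_\xi$, and take $i$, $N$ and $\lambda$ from Lemma~\ref{ultrapower}. Then $(\uB)^N=i(\uB)=\uB$. By Corollary~\ref{cases} and elementarity, $N$ satisfies that all games in $\CG(\uB)$ are determined. Lemma~\ref{abs} now gives
\begin{equation}\label{same}
\mathfrak C^N=\mathfrak C.
\end{equation}
In particular $\CG(\uB)\subseteq N$. Since $\lambda$ is inaccessible in $N$, part (2) follows.

For (1), suppose that
$$\forall\alpha<\delta\ \bigl(\cf(\alpha)=\omega_1\iff\mathfrak C\models\varphi(\alpha,a,\delta,\ldots,\delta^{+k})\bigr),$$
where $a\in V_\delta$. We may assume that $a\in V_\xi$. Then $i$ fixes all the parameters, so the same equivalence holds in $N$. By (\ref{same}), $V$ and $N$ agree on which ordinals below $\delta$ have cofinality $\omega_1$. But they disagree about $\lambda$. The last assertion of (1) follows by taking $\delta$ above the rank of the parameters.
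\end{proof}

\subsection{The axioms of M\"uller and Sargsyan}

By a homogeneous class forcing we mean a weakly homogeneous one with a definable forcing relation.

\begin{theorem}\label{global}
Assume {\rm(H)}. Then $\Ax(\On,\omega_1)$ is false. More generally, let $M$ be an inner model of ZF definable over $\mathfrak C$ from parameters. Suppose $G$ is a set or class of $V$ which is generic over $M$, either for a set forcing in $M$ or for a homogeneous class forcing definable in $M$. Then $\On^{\omega_1}\not\subseteq M[G]$.
\end{theorem}

\begin{proof}
Suppose first that the forcing is a set $\mathbb P\in M$. Take $\lambda$ as in Theorem~\ref{undef}(2) with $\mathbb P\times\omega_1\in V_\lambda$. For any name in $M$ for a map from $\omega_1$ to $\lambda$, the possible values form the range of a partial function on $\mathbb P\times\omega_1$ which belongs to $M$. They are therefore bounded in $\lambda$. So $M[G]$ contains no cofinal $\omega_1$-sequence in $\lambda$, although $V$ does.

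Next suppose that the forcing is homogeneous and $\On^{\omega_1}\subseteq M[G]$. Since $M[G]\subseteq V$, we have
\begin{equation}\label{define}
\alpha\in E\iff M[G]\mbox{ contains an increasing cofinal map from }\omega_1^V\mbox{ to }\alpha.
\end{equation}
By homogeneity, the right hand side holds just in case the weakest condition forces it. So $E$ is definable over $M$, and hence over $\mathfrak C$. This contradicts Theorem~\ref{undef}(1).

For $\Ax(\On,\omega_1)$ itself we need no assumption about a class forcing relation. The extension $M^\infty[G]$ is the union of the extensions by the set forcings $\Pmax*\mathbb C_\beta$, where $\mathbb C_\beta$ is an initial segment of $\mathbb C$. The forcing $\Pmax$ is homogeneous \cite{Wo1}. Each $\mathbb C_\beta$ is ordinal definable in the $\Pmax$ extension, and it is weakly homogeneous there. Indeed, given two conditions, one defines an automorphism by recursion on the coordinates, flipping at each coordinate the bits on which the two conditions disagree. This makes no use of choice. So the right hand side of (\ref{define}) holds just in case it is forced by the weakest condition of $\Pmax*\mathbb C_\beta$ for some $\beta$. Again $E$ would be definable over $\mathfrak C$.
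\end{proof}

\begin{theorem}\label{local}
Assume {\rm(H)} and $\MM$. Let $\delta$ be the least Woodin cardinal and let $g\subseteq\Col(\omega_2,\delta)$ be generic. Then $V[g]$ satisfies {\rm(H)} and $\MM$, and $\Ax(\omega_n,\omega_1)$ fails in $V[g]$ for every $n\ge3$.
\end{theorem}

\begin{proof}
The forcing is smaller than the large cardinals in (H), so it preserves (H). It is ${<}\omega_2$-directed closed, so it preserves $\MM$ \cite{Co}. It adds no $\omega_1$-sequences, so $E$ does not change. The family $\uB$ does not change either, since $V$ and $V[g]$ have the same reals and the same countable systems of $\delta^+$-complete measures. By Corollary~\ref{cases} and Lemma~\ref{abs}, the structures $\mathfrak C$ and $M^\infty$ are the same in both models. Finally, $\omega_{2+k}^{V[g]}=(\delta^{+k})^V$ for $1\le k<\omega$.

Suppose $G$ witnesses $\Ax(\omega_n,\omega_1)$ in $V[g]$. Then (\ref{define}) holds, with $M=M^\infty$, for all $\alpha<\delta$. The forcing in question is homogeneous, as in the previous proof, and it is definable over $M^\infty$. (If the cardinals receiving Cohen subsets are understood to be those of $V[g]$, it is definable from $\delta^+,\ldots,\delta^{+(n-2)}$.) Hence $E\cap\delta$ is definable over $\mathfrak C$ from parameters of the kind allowed in Theorem~\ref{undef}(1). This contradicts that theorem, applied in $V$.
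\end{proof}

\begin{corollary}
Suppose there are two supercompact cardinals and a proper class of measurable Woodin cardinals. Then in some set forcing extension $\MM$ holds, while $\Ax(\On,\omega_1)$ and all the axioms $\Ax(\omega_n,\omega_1)$, $n\ge3$, fail.
\end{corollary}

\begin{proof}
Force $\MM$ using the smaller supercompact cardinal \cite{FMS}. This preserves (H). Now apply Theorems~\ref{local} and~\ref{global}.
\end{proof}

\section{Open problems}

Our results leave the following questions open.
\begin{enumerate}
\item Does $\MM$ together with (H) decide $\Ax(\On,\omega_1)'$? A witness would have to define $E$, so it could not be absolute to the models $N$ of Lemma~\ref{ultrapower}.
\item Does $\MM$ alone refute $\Ax(\On,\omega_1)$? Is $\Ax(\omega_3,\omega_1)$ consistent with $\MM$?
\item What is the consistency strength of the determinacy of all ordinal games with payoff in the Chang model?
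\item Under (H), is $\CG(\uB)$ strictly larger than $M^\infty$?
\end{enumerate}

\end{document}
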